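\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\rmi}{\mathrm i}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Counting Partial Hadamard Matrices Row by Row]
{A Row-by-Row Approach to Counting Partial Hadamard Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

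\begin{abstract}
In this paper, we give a short elementary proof of the asymptotic formula of de~Launey and Levin for the number of $n\times t$ partial Hadamard matrices. We add one row at a time, which reduces the problem to two estimates for a product of cosines. The relative error is at most $n^3/t$ whenever $t\ge 4n^3\log t$, so their existence theorem follows as well. A refinement of the same two estimates shows that the formula holds for $t\ge 80n^2\log t$ once it is multiplied by $e^{-n^3/(12t)}$.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we count partial Hadamard matrices by induction on the number of rows. This gives a simple proof of the main result of de~Launey and Levin \cite{dLL}, with an explicit error term and in a wider range.

An $n\times t$ matrix $H$ with entries $\pm1$ is called \emph{partial Hadamard} when $HH^\T=tI$. Let $N_{n,t}$ be the number of these matrices. For $n\ge3$ there are none unless $4\mid t$, and \emph{throughout the paper $t$ is a positive multiple of $4$}. The Hadamard conjecture says that $N_{t,t}>0$ for every such $t$. Put
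\[
 d:=\binom n2,\qquad
 A(n,t):=2^{2d-n+1}(2\pi t)^{-d/2},\qquad
 R(n,t):=\frac{N_{n,t}}{2^{nt}A(n,t)}\,.
\]
The following statements are Theorems 2 and 1 of \cite{dLL}.\footnote{Theorem 2 of \cite{dLL} is stated for $4t$ columns. The term $nt$ in its exponent, as printed in the arXiv version, should read $4nt$.}

\begin{theorema}[de Launey and Levin]\label{Thm:A}\leavevmode
\begin{enumerate}[\upshape (i)]
\item For each fixed $n\ge2$, we have $R(n,t)\to1$ as $t\to\infty$.
\item Given $\epsilon>0$, if $n$ is large enough and $t\ge n^{12+\epsilon}$, then $N_{n,t}>0$.
\end{enumerate}
\end{theorema}

The interest of (ii) is that it was obtained by counting. Constructions give existence for much smaller $t$: see \cite{dLG}, and the recent preprint of Young \cite{Young}, which reaches $n=t-O(t^{3/4})$.

De~Launey and Levin regard the columns as the steps of a random walk in $\mathbb Z^d$ and estimate its return probability $2^{-nt}N_{n,t}$ by Fourier inversion. They must locate the $2^{2d-n+1}$ points where the characteristic function has modulus one, and control its complex phase near them. Their estimates give $R(n,t)\to1$ for $t\ge n^{12+\epsilon}$. Canfield, in unpublished work described in \cite{Davis}, extended this to $t/n^4\to\infty$. Davis \cite{Davis} reached $t/n^3\to\infty$ and found the first correction term, using a sixth-order expansion, hypercontractivity and a Gaussian comparison inequality. All three proofs work with the same $d$-dimensional integral. We avoid that integral, and prove the following.

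\begin{maintheorem}\label{Thm:Main}
If $n\ge2$ and $t\ge4n^3\log t$, then
\[
 |R(n,t)-1|\le\frac{n^3}{t}\,.
\]
In particular, $N_{n,t}>0$.
\end{maintheorem}

For fixed $n$, the hypothesis holds for all large $t$, which gives Theorem~\ref{Thm:A}(i). It also holds when $t\ge n^{3+\epsilon}$ and $t$ is large in terms of $\epsilon$, since then $n^3\le t^{3/(3+\epsilon)}$. This gives Theorem~\ref{Thm:A}(ii), and the uniform version of (i), with $3$ in place of $12$.

Three observations make the proof short. First, the probability that a new row is orthogonal to $k$ given orthogonal rows is the average of a \emph{real} function, a product of cosines, over a single box in $\R^k$. The volume of the box accounts for the power of $2$ in $A(n,t)$. Second, near the origin this function is close to a Gaussian which does not depend on the given rows, precisely because they are orthogonal. Third, away from the origin we need only an average bound, and there we can afford to forget that the given rows are orthogonal. The proof uses only calculus, Gaussian second and fourth moments, and the inequalities of Markov and Cauchy--Schwarz.

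With a little more care, the method passes below $t=n^3$, where the problem is left open in \cite{Davis}.

\begin{maintheorem}\label{Thm:Sharp}
If $n\ge2$ and $t\ge80n^2\log t$, then $N_{n,t}>0$ and
\[
 \Bigl|\log R(n,t)+\frac{n(n-1)(2n-1)}{24t}\Bigr|\le\frac{4n^4}{t^2}\,.
\]
\end{maintheorem}

Thus $R(n,t)=[1+o(1)]e^{-n^3/(12t)}$ as $t\to\infty$, uniformly in this range. For large $n$ and $t\ge n^3$, Theorem~\ref{Thm:Sharp} gives $R(n,t)=1-\binom n3/(2t)+O(n^2/t+n^6/t^2)$, which contains \cite[Theorem~1.1]{Davis}.

Several ingredients come from earlier work. Fourier inversion with a primary and a secondary region is the method of \cite{dLL}, and the identity \eqref{Eq:CosIdentity} below occurs in the proof of their Lemma~3.1. Row-by-row enumeration is classical for Latin rectangles \cite{EK}. For Hadamard matrices it has been used to obtain upper bounds. The sign vectors orthogonal to $k$ independent rows are determined by some $t-k$ of their coordinates, so $N_{t,t}\le2^{\binom{t+1}2}$; this is \cite[Theorem~3]{dLL}. Ferber, Jain and Zhao \cite{FJZ} improved that bound by applying Fourier inversion and H\"older's inequality to each new row. Our contribution is to show that, after averaging over the earlier rows, the row-by-row count is asymptotically exact.

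Section~\ref{Sec:Anatomy} sets up the integral for one new row, and Section~\ref{Sec:Estimates} estimates its two pieces. Section~\ref{Sec:Return} completes the proof of Theorem~\ref{Thm:Main}, and hence of Theorem~\ref{Thm:A}. Section~\ref{Sec:Below} and the appendix are needed only for Theorem~\ref{Thm:Sharp}.

\section{Anatomy of the One-Row Integral}\label{Sec:Anatomy}

In this section, we relate the count for $k+1$ rows to the count for $k$ rows. Fix $t$ and $k\ge1$. Write $\V_m:=\{-1,1\}^m$, let $\cH_k$ be the set of $k\times t$ partial Hadamard matrices, and let $Y$ be uniformly distributed over \emph{all} $k\times t$ sign matrices. Put
\[
 P_k:=\P(Y\in\cH_k)=2^{-kt}N_{k,t}\,.
\]
For any sign matrix $H$ with columns $h_1,\dots,h_t\in\V_k$, and for $x$ uniform on $\V_t$, the characteristic function of $Hx$ is
\[
 \psi_H(\lambda):=\E\,e^{\rmi\lambda\cdot Hx}
 =\prod_{s=1}^t\cos(\lambda\cdot h_s)\qquad(\lambda\in\R^k).
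\]
We integrate it over the box
\[
 D:=[-\tfrac\pi2,\tfrac\pi2]\times[-\tfrac\pi4,\tfrac\pi4]^{k-1},
\]
whose volume is $|D|=2^{1-k}\pi^k$. The \emph{primary region} is the Euclidean ball $B:=\{\lambda:\|\lambda\|^2\le1/k\}$. It lies in $D$, because $1<\pi/2$ and $1/\sqrt2<\pi/4$. The \emph{secondary region} is $D\setminus B$. Their contributions are measured by
\begin{align*}
 G(H)&:=\Bigl(\frac t{2\pi}\Bigr)^{k/2}\int_B\psi_H(\lambda)\,d\lambda\,,\\
 \epsilon_k&:=\frac1{|D|}\int_{D\setminus B}
 \E\bigl[\one\{Y\in\cH_k\}\,\psi_Y(\lambda)\bigr]\,d\lambda\,.
\end{align*}
Let $G_k$ be the average of $G(H)$ over $H\in\cH_k$, with $G_k:=1$ if $\cH_k$ is empty. Finally, put
\[
 a_k:=\frac{(2\pi/t)^{k/2}}{|D|}=2^{2k-1}(2\pi t)^{-k/2},
\]
and note that
\begin{equation}\label{Eq:ak}
 a_1a_2\cdots a_{n-1}=A(n,t),\qquad
 a_k\ge\bigl(2/\sqrt{2\pi t}\,\bigr)^k\ge t^{-k}.
\end{equation}

\begin{proposition}\label{Prop:Recursion}
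For every $k\ge1$, we have $P_{k+1}=a_kG_kP_k+\epsilon_k$.
\end{proposition}

The proposition rests on an inversion formula.

\begin{lemma}\label{Lem:Inversion}
If $H\in\cH_k$ and $x$ is uniform on $\V_t$, then
\[
 \P(Hx=0)=\frac1{|D|}\int_D\psi_H(\lambda)\,d\lambda\,.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Prop:Recursion}]
Conditioning on the first $k$ rows gives
$P_{k+1}=2^{-kt}\sum_{H\in\cH_k}\P(Hx=0)$.
Apply Lemma~\ref{Lem:Inversion} to each term. The region $B$ contributes $2^{-kt}\sum_{H\in\cH_k}a_kG(H)=a_kG_kP_k$, and the region $D\setminus B$ contributes $\epsilon_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:Inversion}]
Let $v=Hx$. The coordinate $v_1$ is a sum of $t$ signs, so it is even. For $j>1$, rows $1$ and $j$ of $H$ differ in exactly $t/2$ places. So $v_j-v_1$ is twice a sum of $t/2$ signs, and is therefore a multiple of $4$.

Consequently, if $v\ne0$, then either $v_1$ is a non-zero even integer, or $v_1=0$ and some $v_j$ is a non-zero multiple of $4$. Integrating first over $\lambda_1$ or $\lambda_j$, respectively, shows that $\int_De^{\rmi\lambda\cdot v}d\lambda=0$. Hence $\one\{v=0\}=|D|^{-1}\int_De^{\rmi\lambda\cdot v}d\lambda$. Now take expectations.
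\end{proof}

\section{Estimates for $\psi_H(\lambda)$}\label{Sec:Estimates}

In this section, we show that $G_k$ is close to $1$ and that $\epsilon_k$ is small. Integrating $\tan u\ge u$ gives
\begin{equation}\label{Eq:CosUpper}
 0\le\cos u\le e^{-u^2/2}\qquad(|u|\le\pi/2).
\end{equation}
Thus the function $f(u):=e^{u^2/2}\cos u$ satisfies
\begin{equation}\label{Eq:f}
 1\ge f(u)\ge(1+\tfrac12u^2)(1-\tfrac12u^2)=1-\tfrac14u^4
 \qquad(|u|\le1).
\end{equation}

\begin{lemma}\label{Lem:Primary}
If $H\in\cH_k$, then $0\le G(H)\le1$ and $G(H)\ge1-2k^2/t$.
\end{lemma}

\begin{proof}
Since $HH^\T=tI$, we have $\sum_s(\lambda\cdot h_s)^2=t\|\lambda\|^2$, and so
\[
 \psi_H(\lambda)=e^{-t\|\lambda\|^2/2}\prod_sf(\lambda\cdot h_s)\,.
\]
Let $g$ be a centered Gaussian vector in $\R^k$ with covariance $t^{-1}I$. Each $u_s:=g\cdot h_s$ is a centered Gaussian of variance $k/t$, and
\begin{equation}\label{Eq:Gauss}
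 G(H)=\E\Bigl[\one\{g\in B\}\prod_sf(u_s)\Bigr].
\end{equation}
If $g\in B$, then $|u_s|\le\sqrt k\,\|g\|\le1$ for all $s$, so \eqref{Eq:f} gives $0\le G(H)\le1$. Since $\prod(1-y_s)\ge1-\sum y_s$ for $y_s\in[0,1]$, it also gives
\[
 1-G(H)\le\P(g\notin B)+\tfrac14\sum_s\E u_s^4\,.
\]
By Markov's inequality, the first term is at most $k\,\E\|g\|^2=k^2/t$. The second equals $\tfrac14t\cdot3(k/t)^2<k^2/t$.
\end{proof}

\begin{lemma}\label{Lem:Secondary}
If $\xi$ is uniform on $\V_k$, then
\begin{equation}\label{Eq:CosSquare}
 \E\cos^2(\lambda\cdot\xi)\le\tfrac12+\tfrac12e^{-2\|\lambda\|^2}
 \qquad(\lambda\in D).
\end{equation}
Moreover, $|\epsilon_k|\le e^{-t/(4k)}$.
\end{lemma}

\begin{proof}
The coordinates of $\xi$ are independent, so
\begin{equation}\label{Eq:CosIdentity}
 \E\cos^2(\lambda\cdot\xi)
 =\tfrac12+\tfrac12\operatorname{Re}\E\,e^{2\rmi\lambda\cdot\xi}
 =\tfrac12+\tfrac12\prod_{j=1}^k\cos(2\lambda_j)\,.
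\end{equation}
On $D$, the factors with $j>1$ are non-negative. If $|\lambda_1|>\pi/4$, the first factor is negative and the product is at most $0$. Otherwise \eqref{Eq:CosUpper} applies to every factor. This proves \eqref{Eq:CosSquare}.

For $\lambda\in D\setminus B$, the right-hand side of \eqref{Eq:CosSquare} is at most
\[
 \tfrac12+\tfrac12e^{-2/k}=e^{-1/k}\cosh(1/k)
 \le e^{-1/k+1/(2k^2)}\le e^{-1/(2k)}.
\]
The columns of $Y$ are independent copies of $\xi$. By Cauchy--Schwarz,
\[
 \E|\psi_Y(\lambda)|\le\bigl[\E\cos^2(\lambda\cdot\xi)\bigr]^{t/2}
 \le e^{-t/(4k)}.
\]
This bounds the modulus of the integrand defining $\epsilon_k$.
\end{proof}

\section{An Estimate for the Return Probabilities}\label{Sec:Return}

We now insert the two estimates into the recursion.

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Write $R_k:=R(k,t)=P_k/(a_1\cdots a_{k-1})$, so that $R_1=1$. Dividing the identity of Proposition~\ref{Prop:Recursion} by $a_1\cdots a_k$ gives
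\[
 R_{k+1}-1=G_k(R_k-1)-(1-G_k)+\frac{\epsilon_k}{a_1\cdots a_k}\,.
\]
Let $k<n$. Then $a_1\cdots a_k\ge t^{-d}$ by \eqref{Eq:ak}, while Lemma~\ref{Lem:Secondary} and the hypothesis give $|\epsilon_k|\le e^{-t/(4n)}\le t^{-n^2}$. So the last term has modulus at most $t^{d-n^2}\le1/t$. By Lemma~\ref{Lem:Primary},
\[
 |R_{k+1}-1|\le|R_k-1|+\frac{2k^2}t+\frac1t\le|R_k-1|+\frac{3k^2}t\,.
\]
Summing over $1\le k<n$ yields $|R_n-1|\le n^3/t$. As $n^3/t<1$, it follows that $N_{n,t}>0$.
\end{proof}

\section{Existence and Abundance Below the Cubic Range}\label{Sec:Below}

In this section, we sharpen each of Lemmas \ref{Lem:Primary} and \ref{Lem:Secondary}. The regions and the recursion are unchanged.

\begin{lemma}\label{Lem:Primary2}
If $t\ge2k^2$ and $H\in\cH_k$, then $|G(H)-e^{-k^2/(4t)}|\le10k^3/t^2$.
\end{lemma}

\begin{lemma}\label{Lem:Secondary2}
If $P_k\ge e^{-t/40}$, then $|\epsilon_k|\le P_k\,e^{-t/(80k)}$.
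\end{lemma}

We first deduce the theorem, and then return to the lemmas.

\begin{proof}[Proof of Theorem \ref{Thm:Sharp}]
We show by induction on $k<n$ that
\begin{equation}\label{Eq:Step}
 P_{k+1}=a_kP_k\,e^{-k^2/(4t)}(1+\delta_k),
 \qquad\text{where }|\delta_k|\le12k^3/t^2.
\end{equation}
Since $k^2/t\le1/80$, we have $e^{k^2/(4t)}\le12/11$ and $12k^3/t^2\le1/100$. By \eqref{Eq:ak}, the statement \eqref{Eq:Step} therefore implies $P_{k+1}\ge\frac12t^{-k}P_k\ge t^{-2k}P_k$.

Suppose that \eqref{Eq:Step} holds for all indices less than $k$. As $P_1=1$, we obtain $P_k\ge t^{-k(k-1)}\ge t^{-n^2}\ge e^{-t/40}$. Lemma~\ref{Lem:Secondary2} and the inequality $n^2>k(k+2)$ now give
\[
 |\epsilon_k|\le P_k\,t^{-n^2/k}\le P_k\,t^{-k-2}\le a_kP_k/t^2.
\]
By Proposition~\ref{Prop:Recursion} and Lemma~\ref{Lem:Primary2}, the ratio $P_{k+1}/(a_kP_k)$ is within $11k^3/t^2$ of $e^{-k^2/(4t)}$. This proves \eqref{Eq:Step}.

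Hence $P_n>0$ and
\[
 \Bigl|\log R(n,t)+\sum_{k<n}\frac{k^2}{4t}\Bigr|
 \le\sum_{k<n}|\log(1+\delta_k)|
 \le\sum_{k<n}\frac{16k^3}{t^2}\le\frac{4n^4}{t^2}\,.\qedhere
\]
\end{proof}

The next proof uses the Gaussian Poincar\'e inequality \cite[Theorem~3.20]{BLM}: if $g$ is a centered Gaussian vector in $\R^k$ with covariance $t^{-1}I$, and $F$ is a polynomial, then $\Var F(g)\le t^{-1}\E\|\nabla F(g)\|^2$.

\begin{proof}[Proof of Lemma \ref{Lem:Primary2}]
In the notation of \eqref{Eq:Gauss}, let $W:=\frac1{12}\sum_su_s^4$ and $V:=\sum_su_s^6$. Then $\E W=k^2/(4t)$ and $\E V=15k^3/t^2$.

The variable $\|g\|^2$ has mean $k/t\le1/(2k)$ and variance $2k/t^2$, so Chebyshev's inequality gives $\P(g\notin B)\le8k^3/t^2$. If $g\in B$, then $e^{-W-V/15}\le\prod_sf(u_s)\le e^{-W}$ by Lemma~\ref{Lem:Ineq}(i). Therefore
\[
 |G(H)-\E e^{-W}|\le\P(g\notin B)+\tfrac1{15}\E V\le9k^3/t^2.
\]
The gradient of $W$ with respect to $g$ is $\frac13H(u_1^3,\dots,u_t^3)^\T$, and $H$ has operator norm $\sqrt t$. So $\|\nabla W\|^2\le tV/9$, and the Poincar\'e inequality gives $\Var W\le\frac19\E V\le2k^3/t^2$. Since $W\ge0$, Taylor's theorem at the point $\E W$ yields
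\[
 |\E e^{-W}-e^{-\E W}|\le\tfrac12\Var W\le k^3/t^2.\qedhere
\]
\end{proof}

For the secondary region, we keep the indicator of $\cH_k$ and use H\"older's inequality. The resulting high moment is reduced to \eqref{Eq:CosSquare} by dilating $\lambda$, a device familiar from Hal\'asz's method \cite{Hal}.

\begin{proof}[Proof of Lemma \ref{Lem:Secondary2}]
Fix $\lambda\in D\setminus B$, and let $m$ be the least positive integer with $m\|\lambda\|\ge1/3$. If $m\ge2$, then $m\|\lambda\|\le2(m-1)\|\lambda\|<2/3<\pi/4$. Since $\|\lambda\|^2>1/k$, we have $m\lambda\in D$ and $m^2\le k$; both statements are also true if $m=1$. By Lemma~\ref{Lem:Ineq}(ii), and \eqref{Eq:CosSquare} at the point $m\lambda$,
\[
 \E\cos^{2k}(\lambda\cdot\xi)
 \le\tfrac12+\tfrac12\E\cos^2(m\lambda\cdot\xi)
 \le\tfrac34+\tfrac14e^{-2/9}<0.951<e^{-1/20}.
\]
Thus $\E[\psi_Y(\lambda)^{2k}]\le e^{-t/20}$. By H\"older's inequality and the hypothesis,
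\[
 \E\bigl[\one\{Y\in\cH_k\}\,|\psi_Y(\lambda)|\bigr]
 \le P_k^{1-1/(2k)}e^{-t/(40k)}\le P_k\,e^{-t/(80k)}.
\]
Integrating over $D\setminus B$ and dividing by $|D|$ completes the proof.
\end{proof}

\section{Conclusion}

The formula of de~Launey and Levin is the product of the one-row factors $a_k$. The correction found by Davis arises in the same way, from the factors $e^{-k^2/(4t)}$ contributed by the quartic term of $\log\cos u$.

Our treatment of the secondary region compares a random partial Hadamard matrix with an unrestricted sign matrix. It requires $P_k\ge e^{-ct}$ for a constant $c$, and so it stops when $t$ is of order $n^2\log n$. Going further by this route would require a direct bound on $\psi_H$ for typical $H\in\cH_k$.

\appendix
\section{Two Inequalities for the Cosine}

This appendix supplies the inequalities used in Section~\ref{Sec:Below}.

\begin{lemma}\label{Lem:Ineq}\leavevmode
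\begin{enumerate}[\upshape (i)]
\item If $|u|\le1$, then $e^{-u^4/12-u^6/15}\le f(u)\le e^{-u^4/12}$.
\item If $m$ and $k$ are positive integers with $m^2\le k$, then $\cos^{2k}u\le\frac12+\frac12\cos^2(mu)$ for all real $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Taylor series $\tan u=u+u^3/3+\cdots$ converges for $|u|<\pi/2$ and has non-negative coefficients. Integrating it shows that
\[
 r(u):=-\log\cos u-\tfrac12u^2-\tfrac1{12}u^4
\]
is a series in $u^6,u^8,\dots$ with non-negative coefficients. So $0\le r(u)\le r(1)u^6$ for $|u|\le1$. Since $r(1)=0.032\ldots<1/15$, this proves (i).

For (ii), the inequality $|\sin(mu)|\le m|\sin u|$ and the bound $e^{-y}\le1-y/2$ on $[0,1]$ give
\[
 \cos^{2k}u\le e^{-k\sin^2u}\le e^{-\sin^2(mu)}
 \le1-\tfrac12\sin^2(mu)\,.\qedhere
\]
\end{proof}

\end{document}
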